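\documentclass[english,twocolumn,prl,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\om}{\omega_0}
\newcommand{\dSelf}{\delta_\mathrm{self}}
\newcommand{\dL}{\delta_\mathrm{L}}
\newcommand{\mI}{m_\mathrm{I}}
\newcommand{\mB}{m_\mathrm{B}}
\newcommand{\aIB}{a_\mathrm{IB}}
\newcommand{\gIB}{g_\mathrm{IB}}
\newcommand{\rD}{\rho_\mathrm{2D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\begin{abstract}
The phonons of a Bose-Einstein condensate shift the motional levels of a trapped impurity. This phononic Lamb shift has been measured at weak coupling and described by the Fr\"ohlich model. Here, we obtain it in closed form for a heavy impurity with short-range attraction of any strength up to unitarity. Shift and linewidth depend on the interaction only through the number of atoms in the dressing cloud. The formula includes the first term beyond the Fr\"ohlich frequency dependence, and we prove an error bound within Gross-Pitaevskii theory. The Lamb shift changes sign when the level spacing is close to 1.8 times the chemical potential, almost independently of the coupling. For arbitrary masses we give the complete second-order Ramsey shift of many bosonic or fermionic impurities. It contains retardation terms that are missing from the theory of the experiment.
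\end{abstract}

\title{The phononic Lamb shift from weak coupling to unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A particle coupled to a quantum field becomes heavier, and if it is bound its levels move by an amount that the new mass does not explain \cite{Lamb,Bethe}. The phononic version of this Lamb shift was predicted for bound polarons in solids \cite{Platzman}. Rentrop \emph{et al.} reported it for lithium atoms trapped inside a Bose-Einstein condensate (BEC) of sodium, and compared it with a lowest-order self-energy of the Fr\"ohlich model \cite{Rentrop}. Experiments on impurities in a BEC also reach unitarity, where the scattering length $\aIB$ diverges \cite{Hu,Jorgensen}. The lowest-order shift diverges there too, and the Fr\"ohlich model is incomplete already at order $\aIB^3$ \cite{Christensen}. Here, we calculate the Lamb shift of a heavy impurity over the whole range from weak attraction to unitarity. We also complete the weak-coupling theory for impurities of any mass.

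Later treatments of trapped impurities in a three-dimensional BEC include variational \cite{Nakano} and Brownian-motion approaches \cite{Lampo}, which keep the linear phonon coupling, and a ladder approximation for the lowest subband \cite{Loft}. The work closest to ours concerns heavy impurities without a trap. Massignan, Yegovtsev and Gurarie solved the Gross-Pitaevskii (GP) equation at unitarity \cite{MYG}, and we build on their insight that the dressing cloud has a weak Yukawa tail. Yegovtsev and Gurarie obtained the effective mass \cite{YG}, extending the weak-coupling result of Ref.~\cite{AP}. The Lamb shift is precisely the part of the level shift that the effective mass leaves out. It requires the response of the cloud at finite frequency, where the impurity radiates. This radiation is known at weak coupling \cite{Suzuki,Lampo}, and the mean-field relaxation of the impurity velocity has been studied with a memory kernel \cite{Wysocki}.

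We consider the geometry of Ref.~\cite{Rentrop} and set $\hbar=1$. An impurity of mass $\mI$ is confined along $x$ with frequency $\om$ and oscillator length $a=(\mI\om)^{-1/2}$. The uniform BEC has atomic mass $\mB$, density $n$, chemical potential $\mu$ and healing length $\xi=(2\mB\mu)^{-1/2}$. It changes the spacing of the two lowest levels by $\Delta\omega=\om\dSelf$ and makes the upper one decay at a rate $\Gamma$. The impurity attracts the bosons through a potential of range $r_0\ll\xi$ with no bound state, which includes the unitary point. We measure the coupling by the number $\Delta N$ of excess atoms around the impurity,
\begin{equation}
\zeta=\frac{\Delta N}{4\pi n\xi^3}.
\end{equation}
At weak coupling $\zeta\simeq|\aIB|/\xi$. At unitarity it saturates at a value of order $(r_0/\xi)^{1/3}$ \cite{MYG}, so it is always small.

We work at zero temperature, to first order in $1/\mI$, and describe the BEC by GP theory. No expansion in the impurity potential is made. With $w=\om/\mu$, our main result is \cite{Supp}
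\begin{multline}
\dSelf-\frac{i\Gamma}{2\om}=-\frac{4\sqrt2\,\pi}{3}\,\frac{\mB}{\mI}\,n\xi^3\\
\times\Big[\zeta^2F(w)+\frac{\zeta^3}{\sqrt2}F_1(w)+\mathcal R\Big].
\label{main}
\end{multline}
The two universal functions are
\begin{align}
F&=\frac{z^2+2z-1}{z(1+z)^2},\qquad z=\sqrt{1-iw},\label{F}\\
F_1&=2F+\frac1{z^2}\Big[1+\frac{3w^2}{(1+z)^4}\Big]\nonumber\\
&\quad+\sum_{\lambda=\pm\Lambda}\frac{2(2\lambda-1)}{\lambda(1+\lambda)}\ln\frac{1+\sqrt{2-2\lambda}}{3},
\label{F1}
\end{align}
where $\Lambda=\sqrt{1+w^2}$, $\re z>0$ and $\sqrt{2-2\Lambda}=-i\sqrt{2\Lambda-2}$. For small $r_0/\xi$ we prove that
\begin{equation}
|\mathcal R|\le C\Big(\zeta+\frac{r_0}{\xi}\Big)^2\Big(\zeta^2+\frac{r_0}{\xi}\Big).
\label{bound}
\end{equation}
The constant $C$ is uniform on bounded intervals of $w$ and stays finite at unitarity. There the remainder is smaller than the leading term by a factor of order $(r_0/\xi)^{2/3}$.

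The reason for this universality is that an oscillating impurity excites only $p$~waves. The centrifugal barrier keeps them off resonance even when the $s$~wave is resonant. They therefore probe only the tail of the cloud, which is fixed by $\Delta N$. The term $F$ is the Fr\"ohlich result with $|\aIB|$ replaced by $\zeta\xi$. The term $F_1$ has no counterpart in the Fr\"ohlich model. It describes the nonlinear distortion of the tail and the rescattering of the emitted phonon by the cloud.

For $w\to0$, Eq.~\eqref{main} gives the slowing down due to the effective mass. Following Ref.~\cite{Rentrop}, the Lamb shift proper is the difference $\dL=\dSelf(w)-\dSelf(0)$. To leading order in $\zeta$, with $t=\sqrt{(1+\Lambda)/2}$,
\begin{equation}
\frac{\dL}{|\dSelf(0)|}=\frac{(t-1)(2t^4+2t^3-t^2-4t-2)}{t^2(1+t)(2t^2-1)}.
\label{lamb}
\end{equation}
It is negative in shallow traps and positive in tight ones. For $\zeta\ge r_0/\xi$ the sign changes at
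\begin{equation}
\om/\mu\simeq1.80+0.23\,\zeta+O(\zeta^2+r_0/\xi).
\label{zero}
\end{equation}
This zero can be tested without an accurate knowledge of the interaction. As an example of the size of the effect, take $\mI/\mB=19$ (Cs in $^7$Li), $n\xi^3=3$, $\zeta=0.2$ and $w=6$. The leading term gives $\dL\approx7\cdot10^{-3}$, and $F_1$ lowers this to $5\cdot10^{-3}$. The difference is well above the resolution of about $10^{-4}$ reached in Ref.~\cite{Rentrop}.

That experiment used many light impurities at finite temperature. For this case we calculate the Ramsey shift to second order in the contact coupling $\gIB$, for any mass ratio $\kappa=\mI/\mB$. The impurities form a layer of areal density $\rD$, and each is in a superposition with excited fraction $\eta$. With $y=q_x^2a^2/2$ and $\int_q=\int\dd^3q/(2\pi)^3$ we find $\Delta\omega=\Delta\omega_1+\Delta\omega_2$, where \cite{Supp}
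\begin{widetext}
\begin{align}
\Delta\omega_1&=-2\gIB^2\om^2\int_q\int\dd\nu\,S(q,\nu)\sum_{j=0}^\infty\frac{y^{j+1}e^{-y}}{j!}\,
\Big\langle\mathrm P\frac{1}{E_j(E_j^2-\om^2)}\Big\rangle_{\bf k},
\qquad E_j=\nu+j\om+\frac{q_\perp^2-2{\bf k}\cdot{\bf q}_\perp}{2\mI},\label{one}\\
\Delta\omega_2&=\gIB^2\re\int_q y\,e^{-y}\int\dd\Omega\,S_\mathrm{d}({\bf q}_\perp,\Omega)
\big[(1-2\eta)\,\chi(q,\Omega+\om)-(1-\eta y)\,\chi(q,\Omega)\big].\label{two}
\end{align}
\end{widetext}
Here $S$ and $\chi$ are the dynamic structure factor and the density response of the Bose gas, at any temperature. The symbol P denotes the principal value, and the average runs over the in-plane impurity momenta. The statistics enters through this average and through the pair correlation spectrum $S_\mathrm{d}$ of the impurities, Eq.~\eqref{Sd}.

The single-particle shift $\Delta\omega_1$ includes all oscillator levels and needs no cutoff for Bogoliubov phonons. Its sign depends on the masses. For an impurity at rest in an ideal BEC it is positive when $\kappa\ll1$ and negative when $\kappa\gg1$.

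The collective shift $\Delta\omega_2$ is exactly linear in $\eta$. For condensed impurities and Bogoliubov phonons it has a closed form. In the notation $\Delta\omega_2/\om=\alpha_\mathrm{IB}f$ of Ref.~\cite{Rentrop}, with $\alpha_\mathrm{IB}=\gIB^2n\mB/8\pi^2\om\xi$,
\begin{equation}
f=8\sqrt2\,\pi^{3/2}\rD\,\xi a\Big[Z_0+R-\eta\big(\tfrac12-sZ_0+2R\big)\Big].
\label{f}
\end{equation}
We have set $s=a^2/\xi^2$, $Z_0=Z(\sqrt s)$ and
\begin{align}
Z(u)&=1-\sqrt\pi\,u\,e^{u^2}\erfc u,\nonumber\\
R&=-\re\frac{y_+Z(-i\sqrt{y_+})+y_-Z(\sqrt{y_-})}{y_++y_-},\label{R}\\
y_\pm&=\sqrt{\kappa^{-2}+s^2/4}\mp s/2.\nonumber
\end{align}
The term $R$ is the retarded field of the oscillating layer, a phononic form of the cooperative Lamb shift \cite{Friedberg}. Kohn's theorem \cite{Kohn} shows that it cannot be left out. For $\kappa\to\infty$ at fixed $a$ and $\xi$ the induced interaction is instantaneous, so it cannot shift a small dipole oscillation. Indeed $R\to-Z_0$ in this limit, and $f$ vanishes at $\eta=0$. The corresponding formula of Ref.~\cite{Rentrop}, Eq.~(S13) of the preprint, does not depend on $\kappa$ and remains nonzero.

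The atom number and trap frequencies of that experiment give $a/\xi\approx1$ at the center of the BEC. For $^7$Li in Na, Eq.~\eqref{f} then vanishes at $\eta=0.80$. The measured crossing is $0.81\pm0.07$ and the earlier prediction is $0.87$, so the data do not yet distinguish the two theories. Our value refers to a single layer and rises to $0.90$ at half the central density. We do not attempt to reproduce the absolute measured shifts, which depend on the density profiles. In particular, the excess reported for condensed impurities remains open.

Since $\Delta N=-\partial E/\partial\mu$ follows from the polaron energy $E$, Eq.~\eqref{main} links motional spectroscopy to radio-frequency spectroscopy without free parameters. Two restrictions remain. GP theory requires the gas to be dilute also at the impurity; its energies agree well with Monte Carlo results for heavy unitary polarons \cite{YAMG}. Light impurities at strong coupling are covered by neither of our expansions, and a measurement there would show how recoil changes the universal curve~\eqref{lamb}.

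\begin{thebibliography}{99}
\bibitem{Lamb} W.~E.~Lamb and R.~C.~Retherford, Phys. Rev. \textbf{72}, 241 (1947).
\bibitem{Bethe} H.~A.~Bethe, Phys. Rev. \textbf{72}, 339 (1947).
\bibitem{Platzman} P.~M.~Platzman, Phys. Rev. \textbf{125}, 1961 (1962).
\bibitem{Rentrop} T.~Rentrop, A.~Trautmann, F.~A.~Olivares, F.~Jendrzejewski, A.~Komnik, and M.~K.~Oberthaler, Phys. Rev. X \textbf{6}, 041041 (2016). Formulas and numbers are quoted from arXiv:1605.01874.
\bibitem{Hu} M.-G.~Hu \emph{et al.}, Phys. Rev. Lett. \textbf{117}, 055301 (2016).
\bibitem{Jorgensen} N.~B.~J{\o}rgensen \emph{et al.}, Phys. Rev. Lett. \textbf{117}, 055302 (2016).
\bibitem{Christensen} R.~S.~Christensen, J.~Levinsen, and G.~M.~Bruun, Phys. Rev. Lett. \textbf{115}, 160401 (2015).
\bibitem{Nakano} E.~Nakano, H.~Yabu, and K.~Iida, arXiv:1610.00421.
\bibitem{Lampo} A.~Lampo, S.~H.~Lim, M.~\'A.~Garc\'ia-March, and M.~Lewenstein, Quantum \textbf{1}, 30 (2017).
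\bibitem{Loft} N.~J.~S.~Loft, Z.~Wu, and G.~M.~Bruun, arXiv:1706.06546.
\bibitem{MYG} P.~Massignan, N.~Yegovtsev, and V.~Gurarie, Phys. Rev. Lett. \textbf{126}, 123403 (2021); see also arXiv:2201.04295.
\bibitem{YG} N.~Yegovtsev and V.~Gurarie, arXiv:2305.14638.
\bibitem{AP} G.~E.~Astrakharchik and L.~P.~Pitaevskii, Phys. Rev. A \textbf{70}, 013608 (2004).
\bibitem{Suzuki} J.~Suzuki, arXiv:1008.4200.
\bibitem{Wysocki} P.~Wysocki, U.~Cavazos Olivas, M.~Tylutki, and K.~Jachymski, arXiv:2606.20020.
\bibitem{Supp} See the Supplementary Material below.
\bibitem{Friedberg} R.~Friedberg, S.~R.~Hartmann, and J.~T.~Manassah, Phys. Rep. \textbf{7}, 101 (1973).
\bibitem{Kohn} W.~Kohn, Phys. Rev. \textbf{123}, 1242 (1961); J.~F.~Dobson, Phys. Rev. Lett. \textbf{73}, 2244 (1994).
\bibitem{YAMG} N.~Yegovtsev, G.~E.~Astrakharchik, P.~Massignan, and V.~Gurarie, arXiv:2311.14313.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order} (Springer, Berlin, 2001), Theorems 8.17 and 8.20.
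\bibitem{LL} L.~D.~Landau and E.~M.~Lifshitz, \emph{Fluid Mechanics}, 2nd ed. (Pergamon, Oxford, 1987), \S\S11 and 74.
\end{thebibliography}

\clearpage
\onecolumngrid
\begin{center}
{\Large\textbf{Supplementary Material}}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Model for a heavy impurity}

The two physical approximations, first order in $1/\mI$ and GP theory, are made in this section. The next section proves Eqs.~\eqref{main}--\eqref{bound} within this model.

\subsection*{Level shift and dynamical mass}

Let $H_\mathrm{B}(x)$ be the Hamiltonian of the Bose gas with the impurity potential $U$ centered at $x$. At fixed $\om$ and $U$ the coordinate $x$ is of order $\mI^{-1/2}$, so we expand $H_\mathrm{B}(x)=H_\mathrm{B}(0)+xH'+x^2H''/2$. The in-plane kinetic energy is already of order $1/\mI$ and shifts both levels alike. Let $E_\nu$ be the excitation energies of $H_\mathrm{B}(0)$, which contains $U$ to all orders. Perturbation theory in $x$ gives
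\begin{equation}
\Delta\omega-\frac{i\Gamma}2=\frac1{2\mI\om}\Big[\langle H''\rangle+\sum_\nu|H'_{\nu0}|^2\Big(\frac1{\om-E_\nu+i0}-\frac1{\om+E_\nu}\Big)\Big].
\end{equation}
By the Kubo formula, $-X$ times the bracket is the force on an impurity that is dragged along the path $X\propto e^{-i\om\tau}$. We write this force as $\om^2MX$, which defines the dynamical mass $M$. Then
\begin{equation}
\dSelf-\frac{i\Gamma}{2\om}=-\frac{M}{2\mI}.
\label{shift}
\end{equation}
The expansion requires $\mB\ll\mI$ and $|M|\ll\mI$.

\subsection*{Response of the condensate}

We measure lengths in $\xi$, energies in $\mu$ and the condensate wave function in $\sqrt n$. The potential is smooth and radial, and
\begin{equation}
-K/r_0^2\le U\le0,\qquad U=0\ \text{ for } r>r_0,\qquad -\nabla^2+U\ge0 .
\label{assume}
\end{equation}
The last condition says that there is no bound state. The static GP solution $\phi=1+h$ is positive and radial, tends to $1$ at infinity, and obeys
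\begin{equation}
(-\nabla^2+U+W)\phi=0,\qquad W=\phi^2-1=2h+h^2,\qquad \int W=4\pi\zeta .
\label{GP}
\end{equation}
Integrals without a measure run over three-dimensional space.

In the frame of the impurity the GP equation reads $i\partial_\tau\psi=(-\nabla^2+U+|\psi|^2-1)\psi+i\dot X\partial_x\psi$. We put $\psi=\phi+u+iv$ and linearize in the velocity:
\begin{equation}
\dot u=L_-v+\dot X\,\partial_xh,\qquad \dot v=-L_+u,\qquad L_-=-\nabla^2+U+W,\qquad L_+=-\nabla^2+2+U+3W .
\end{equation}
At frequency $w$ the amplitudes are $(u,v)=-\dot X\,(i\Psi_1,\Psi_2)$, where $\Psi$ is the outgoing solution of
\begin{equation}
\Big[-\nabla^2+\begin{pmatrix}2&-w\\-w&0\end{pmatrix}+\cV\Big]\Psi=\begin{pmatrix}0\\ \partial_xh\end{pmatrix},\qquad \cV=U+\cW,\qquad \cW=\begin{pmatrix}3W&0\\0&W\end{pmatrix}.
\label{BdG}
\end{equation}
Differentiating Eq.~\eqref{GP} gives $L_+\partial_xh=-\phi\,\partial_xU$. The force on the impurity, in units of $n\xi^2\mu$, is therefore
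$2\int\phi\,u\,\partial_xU=2\int\dot v\,\partial_xh=2w^2X\int\Psi_2\,\partial_xh$. Restoring units,
\begin{equation}
M=4\mB n\xi^3\,\cM,\qquad \cM=\int\Psi_2\,\partial_xh .
\label{M}
\end{equation}

\section*{Treatment of strong coupling}

Let $0\le w\le w_\mathrm{max}$. Constants $C$ depend only on $K$ and $w_\mathrm{max}$, and $r_0$ is assumed small in terms of these two numbers. We do not compute the values of the constants.

\subsection*{Size of the cloud}

At a minimum with $\phi<1$, Eq.~\eqref{GP} would give $\nabla^2\phi<0$. Hence $h\ge0$. The equation for $h$ is
\begin{equation}
(-\nabla^2+2)h=-U\phi-3h^2-h^3 .
\label{h}
\end{equation}
Write $Y_\alpha=e^{-\alpha r}/r$ and $Y=Y_{\sqrt2}$. For $r>r_0$ we have $\nabla^2h\ge2h$, so the maximum principle gives $h(r)\le h(r_0)Y(r)/Y(r_0)$. With $\epsilon=r_0\max\phi\ge r_0$ it follows that
\begin{equation}
0\le h\le C\epsilon Y\quad\text{everywhere}.
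\label{point}
\end{equation}

We use two standard facts about positive functions \cite{GT}. If $-\nabla^2\phi\le K\phi/r_0^2$, the maximum of $\phi$ on the ball $r\le r_0$ is at most $Cr_0^{-3/4}$ times its $L^4$ norm on $r\le2r_0$. If $|\nabla^2\phi|\le C\phi/r_0^2$, this maximum is at most $C$ times the minimum on the same ball (Harnack's inequality).

Multiply Eq.~\eqref{h} by $h$, integrate, and use $-\nabla^2+U\ge0$. This gives $\int h^4\le\int|U|h\le Cr_0^{1/4}\|h\|_4$, so $\|h\|_4\le Cr_0^{1/12}$. The first fact now yields
\begin{equation}
\epsilon\le Cr_0^{1/3},\qquad\text{and hence}\qquad \zeta\le C\epsilon,\qquad r^2W\le C\epsilon .
\label{eps}
\end{equation}
Since $r_0^2W\le\epsilon^2$, the second fact applies and gives $\epsilon\le Cr_0[1+h(r_0)]$. Outside the potential $(rh)''=r(2h+3h^2+h^3)$, and therefore
\begin{equation}
r_0h(r_0)=\int_{r_0}^\infty(r-r_0)(rh)''\,\dd r\le\zeta+C\epsilon^2+C\epsilon^3|\ln r_0| .
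\end{equation}
By Eq.~\eqref{eps} the last two terms are an arbitrarily small fraction of $\epsilon$ when $r_0$ is small. We conclude that $\epsilon\le C(\zeta+r_0)$. To prove Eq.~\eqref{bound} it is thus enough to bound all errors by a constant times
\begin{equation}
\cE=\epsilon^4+\epsilon^2r_0 .
\end{equation}

\subsection*{Shape of the cloud}

Let a decaying radial function $f$ obey $(-\nabla^2+2)f=\Sigma$, apart from a possible point source at the origin. Let $Y^{(r')}(r)=Y(r_>)\sinh(\sqrt2r_<)/(\sqrt2r_<)$ be the Yukawa field of a shell of radius $r'$, where $r_>$ and $r_<$ are the larger and the smaller of $r$ and $r'$. Since $\int Y^{(r')}=\int Y=2\pi$,
\begin{equation}
f=\frac{Y}{2\pi}\int f+\frac1{4\pi}\int\dd^3r'\,\Sigma(r')\,\big[Y^{(r')}-Y\big].
\end{equation}
For $r'\le1$ the bracket is bounded by $C/r$ inside the shell and by $Cr'^2Y$ outside. For $r'>1$ it is bounded in $L^2$ and in the norm $\|f\|_*=\int|f|(1+1/r)$. Hence
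\begin{equation}
\|f\|_*\le C\Big|\int f\Big|+C\int r|\Sigma|,\qquad \|f\|_2\le C\Big|\int f\Big|+C\int r^{1/2}|\Sigma| .
\label{shell}
\end{equation}
We apply this to $d_1=h-\zeta Y$ and $d_2=d_1-\zeta^2h_2$, where $h_2$ is defined by
\begin{equation}
(-\nabla^2+2)h_2=-3Y^2+2\sqrt2\,\pi\,\delta({\bf r}).
\label{h2}
\end{equation}
The point source is chosen so that $2\int h_2=-\int Y^2$. By Eq.~\eqref{GP}, we then have $2\int d_1=-\int h^2$ and $2\int d_2=-\int(h^2-\zeta^2Y^2)$.

The source of $d_1$ is the right side of Eq.~\eqref{h}. For $\gamma=1/2$ and $\gamma=1$ its terms obey
\begin{equation}
\int r^\gamma|U|\phi\le C\epsilon r_0^\gamma,\qquad\int r^\gamma h^2\le C\epsilon^2,\qquad\int r^\gamma h^3\le C\epsilon^3 .
\end{equation}
In the source of $d_2$, the term $h^2$ is replaced by $h^2-\zeta^2Y^2$, whose modulus is at most $C\epsilon|d_1|/r$. Using Eq.~\eqref{shell} first for $d_1$ and then for $d_2$, we obtain
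\begin{equation}
\|d_1\|_*\le C\epsilon^2,\qquad\|d_1\|_2^2\le C\cE,\qquad\epsilon\|d_2\|_*\le C\cE .
\label{d}
\end{equation}

\subsection*{Scattering of the dipole wave}

The constant matrix in Eq.~\eqref{BdG} has eigenvalues $b^2$ and $c^2$, with $b=\sqrt{\Lambda+1}$ and $c=-i\sqrt{\Lambda-1}$. Let $\Pi_b$ and $\Pi_c$ be its orthogonal eigenprojectors. The outgoing Green's function for $\cV=0$ and its Fourier transform are
\begin{equation}
G=\frac{\Pi_bY_b+\Pi_cY_c}{4\pi},\qquad \hat G=\frac1D\begin{pmatrix}k^2&w\\w&k^2+2\end{pmatrix},\qquad D=k^2(k^2+2)-w^2=(k^2+b^2)(k^2+c^2).
\end{equation}
With $G_0=1/4\pi r$ we have the pointwise bounds $|G|\le G_0$, $|G-G_0|\le b/4\pi$ and $|\nabla(G-G_0)|\le b^2/8\pi$. For radial $f$, Gauss's law for $G_0$ then gives
\begin{equation}
|\partial_xGf|\le\frac1{4\pi r^2}\int_{r'<r}|f|+C\int|f| .
\label{gauss}
\end{equation}
In particular, the unscattered wave $\Phi=\partial_xG\,(0,h)^T$ obeys $|\Phi|\le C\epsilon$.

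We write $\Psi=\Phi+\Psi'$, so that $(1+G\cV)\Psi'=-G\cV\Phi$. All these functions are $p$~waves, of the form $f(r)\,x/r$. We now show that $1+G\cV$ has a uniformly bounded inverse on $p$~waves in the norm $\|\Psi/r\|_2$.

Applying $-\nabla^2+U\ge0$ to the radial factor of a $p$~wave $\psi$ leaves the centrifugal term,
\begin{equation}
\int\big(|\nabla\psi|^2+U|\psi|^2\big)\ge2\int\frac{|\psi|^2}{r^2}.
\label{centrifugal}
\end{equation}
This also holds at unitarity. As $r^2|U|\le K$, the left side is also at least $\frac{2}{2+K}\int|\nabla\psi|^2$. So $(-\nabla^2+U)\psi=J$ has a unique $p$-wave solution of finite energy, with $\|\psi/r\|_2\le\|rJ\|_2/2$. Consequently $(1+G_0U)^{-1}=1-(-\nabla^2+U)^{-1}U$ has norm at most $1+K/2$.

To invert $1+GU$ it suffices to do so on the ball $r\le r_0$. There the Hilbert-Schmidt bound shows that $(G-G_0)U$ has norm at most $Kbr_0$, which is a small perturbation. The solution outside the ball follows from the equation itself. It is controlled by Hardy's inequality in the form
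\begin{equation}
\|r^{-1}GJ\|_2\le4\|rJ\|_2 ,
\end{equation}
which holds because $|G|\le G_0$. The same inequality and Eq.~\eqref{eps} show that $G\cW$ has norm at most $C\epsilon$. This is again a small perturbation, and the claim follows.

We thus have
\begin{equation}
\|\Psi'/r\|_2\le C\|r\cV\Phi\|_2\le C\big(\epsilon r_0^{1/2}+\epsilon^2\big).
\label{scat}
\end{equation}
Since $G$ is symmetric, Eq.~\eqref{M} becomes
\begin{equation}
\cM=Q(h,h)-\int\Phi^T\cV\,\Phi-\int\Phi^T\cV\,\Psi',\qquad Q(f,f')=\frac13\int\frac{\dd^3k}{(2\pi)^3}\Big(1+\frac{w^2}{D}\Big)\hat f\hat f' .
\end{equation}
The last term of $\cM$ is $O(\cE)$ by Eq.~\eqref{scat} and the Cauchy-Schwarz inequality.

For the first term, note that the kernel of $1/D$ is $(Y_c-Y_b)/8\pi\Lambda$, which is bounded. Hence $|Q(Y,f)|\le C\|f\|_*$ and $|Q(f,f)|\le C\|f\|_2^2+C\|f\|_*^2$. Equation~\eqref{d} then gives $Q(h,h)=\zeta^2Q(Y,Y)+2\zeta^3Q(Y,h_2)+O(\cE)$.

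In the second term, $U$ contributes at most $C\epsilon^2\int|U|\le C\epsilon^2r_0$. Replacing $W$ by $2\zeta Y$ costs $C\epsilon^2\int|2d_1+h^2|\le C\epsilon^4$. Finally, define $(P,p)^T=G\,(0,Y)^T$. By Eqs.~\eqref{gauss} and \eqref{d}, $\Phi$ differs from $\zeta\,\partial_x(P,p)^T$ by at most $C\epsilon^2(1+1/r)$, so this replacement also costs $C\epsilon^4$. Altogether,
\begin{equation}
\cM=\zeta^2Q(Y,Y)+\zeta^3\cM_3+O(\cE),\qquad \cM_3=2Q(Y,h_2)-\frac23\int Y\big[3(\nabla P)^2+(\nabla p)^2\big].
\label{expansion}
\end{equation}
The potential $U$ has disappeared from both coefficients.

\subsection*{Calculation of the universal functions}

We take $w>0$; the case $w=0$ follows by continuity. With $\tilde p=-\nabla^2p$, partial fractions give
\begin{equation}
p=\frac{Y_c-Y_b}{2\Lambda},\qquad\tilde p=\frac{b^2Y_b-c^2Y_c}{2\Lambda}=Y+wP,\qquad(-\nabla^2+2)P=wp .
\label{pP}
\end{equation}
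If $(-\nabla^2+2)f=\Sigma$, now with the point source included, then $Q(Y,f)=\frac13\int\bar p\,\Sigma$ with $\bar p=p-2P/w$. From $b+c=\sqrt2z$ and $bc=-iw=z^2-1$ we find
\begin{equation}
p(0)=\frac1{\sqrt2z},\qquad P(0)=\frac{w}{\sqrt2z(1+z)^2},\qquad\bar p(0)=\frac F{\sqrt2}.
\end{equation}
Therefore $Q(Y,Y)=(2\sqrt2\pi/3)F$ and, by Eq.~\eqref{h2}, $Q(Y,h_2)=(2\pi/3)F-\int Y^2\bar p$.

The gradient terms are reduced with the identity $\int Y(\nabla f)^2=-2\pi f(0)^2+\int Yf(f-\nabla^2f)$, which follows from $\nabla^2Y=2Y-4\pi\delta$. Together with Eq.~\eqref{pP} it gives
\begin{equation}
\cM_3=\frac23\Big[2\pi F+2\pi p(0)^2+6\pi P(0)^2-\int YT\Big],\qquad T=4p\tilde p+p^2-\frac{3(\tilde p^2-Y^2)}{w^2}.
\end{equation}
We insert Eq.~\eqref{pP} and use $b^2+c^2=2$ and $b^2c^2=-w^2$. The coefficient of $Y_bY_c$ is $(8-2-6)/4\Lambda^2=0$. What remains is
\begin{equation}
T=\beta(-\Lambda)(Y_b^2-Y^2)+\beta(\Lambda)(Y_c^2-Y^2),\qquad\beta(\lambda)=\frac{2\lambda-1}{2\lambda(1+\lambda)},
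\end{equation}
where we used $\beta(\Lambda)+\beta(-\Lambda)=-3/w^2$. The last integrals are of Frullani type, $\int Y(Y_\alpha^2-Y^2)=-4\pi\ln[(1+\sqrt2\alpha)/3]$. Thus $\cM_3=(2\pi/3)F_1$. With Eqs.~\eqref{shift}, \eqref{M} and \eqref{expansion} this proves Eqs.~\eqref{main}--\eqref{bound}.

\subsection*{Sign change and limiting cases}

Writing $z=t-i\sqrt{t^2-1}$ and $F=-1/z+2/(1+z)+2/(1+z)^2$, we obtain
\begin{equation}
\re F=\frac{t^2-1}{t(2t^2-1)}+\frac1{t^2(1+t)},\qquad\im F=\frac{(t^2-1)^{3/2}}{t^2(2t^2-1)} .
\end{equation}
Subtracting $F(0)=1/2$ gives Eq.~\eqref{lamb}. By Descartes' rule its quartic factor has exactly one positive root, $t=1.2375$, or $w=1.804$. At this point $\dd\re F/\dd w=-0.0531$ and $\re F_1=-0.0811$, while $F_1(0)=1-\ln3=-0.0986$. The zero therefore moves by $0.0175\,\zeta/(0.0531\sqrt2)$, which is Eq.~\eqref{zero}.

Two limits provide independent checks. At $w=0$ and weak coupling, $M=(4\sqrt2\pi/3)\mB n\xi\aIB^2$ is the induced mass of Ref.~\cite{AP}. For small $w$, expanding Eqs.~\eqref{F} and \eqref{F1} gives
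\begin{equation}
\im\big(F+\zeta F_1/\sqrt2\big)\simeq\frac{w^3}8\Big(1-\frac{2\sqrt2}3\zeta\Big).
\end{equation}
In acoustics the dipole strength of a slowly oscillating body is the sum of its displaced and induced masses \cite{LL}, here $M(0)-\mB\Delta N$. The radiated power must then contain the factor $[1-M(0)/\mB\Delta N]^2\simeq(1-\sqrt2\zeta/3)^2$, in agreement with this expansion.

\section*{Treatment of many impurities}

\subsection*{Ramsey signal}

We return to physical units with $\hbar=1$. The coupling is $V=\gIB\sum_i\int_qe^{i{\bf q}\cdot{\bf r}_i}\delta n_{\bf q}$, where $\delta n$ is the density fluctuation of the uniform Bose gas. Its correlation function and response are
\begin{equation}
\cC(\tau)=\int\dd\nu\,S(q,\nu)e^{-i\nu\tau},\qquad\chi(q,\omega)=-i\int_0^\infty\dd\tau\,e^{i\omega\tau}[\cC(\tau)-\cC(-\tau)].
\end{equation}
For Bogoliubov phonons with thermal occupation $N_q$, we have $e_q=q^2/2\mB$, $\omega_q^2=e_q(e_q+2\mu)$ and
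\begin{equation}
S=\frac{ne_q}{\omega_q}\big[(1+N_q)\delta(\nu-\omega_q)+N_q\delta(\nu+\omega_q)\big],\qquad\chi=\frac{2ne_q}{(\omega+i0)^2-\omega_q^2}.
\end{equation}

The impurities do not interact directly. After the first pulse the $x$ motion of each is in the state $\sqrt{1-\eta}\,|0\rangle+\sqrt\eta\,|1\rangle$. The in-plane state is stationary, uniform and isotropic, and it carries the quantum statistics. The fringe measures the phase of $\sigma=\langle\hat\sigma_i\rangle$, where $\hat\sigma_i=|0\rangle\langle1|$ acts on atom $i$. To second order, in the interaction picture,
\begin{equation}
\dot\sigma(t)=-\gIB^2\sum_l\int_q\int_0^t\dd\tau\,\big[\langle\hat D_i\hat B_l\rangle\,\cC(\tau)-\langle\hat B_l\hat D_i\rangle\,\cC(-\tau)\big],\qquad\hat D_i=[\hat\sigma_i,e^{i{\bf q}\cdot{\bf r}_i(t)}],\quad\hat B_l=e^{-i{\bf q}\cdot{\bf r}_l(t-\tau)} .
\label{born}
\end{equation}
Terms that oscillate with $t$ at multiples of $\om$ do not accumulate. The others define $\Delta\omega=-\im(\dot\sigma/\sigma)$, at times long compared with the memory of the gas but short enough for $\eta$ to be unchanged. The matrix elements $A_{nm}=\langle n|e^{iq_xx}|m\rangle$ that we need are $A_{00}=e^{-y/2}$, $A_{11}=(1-y)e^{-y/2}$ and $|A_{10}|^2=ye^{-y}$.

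\subsection*{Single-particle shift}

For $l=i$ the non-oscillating part of the bracket in Eq.~\eqref{born} is
\begin{equation}
\sigma\big[K_1\mathcal F+(K_0\mathcal F)^*-2A_{00}A_{11}\re\mathcal F\big],\qquad\mathcal F=\cC(\tau)\big\langle e^{-i\tau(q_\perp^2-2{\bf k}\cdot{\bf q}_\perp)/2\mI}\big\rangle_{\bf k},
\end{equation}
where $K_n=\langle n|e^{iq_xx(\tau)}e^{-iq_xx(0)}|n\rangle$. The last term only damps the fringe, so $\Delta\omega_1=\gIB^2\im\int_q\int_0^\infty\dd\tau\,(K_1-K_0)\mathcal F$. The operator in $K_n$ is a displacement operator times a phase. Hence, with $\theta=\om\tau$,
\begin{equation}
K_0=e^{-y(1-e^{-i\theta})}=\sum_j\frac{y^je^{-y}}{j!}e^{-ij\theta},\qquad K_1-K_0=y\,(e^{i\theta}+e^{-i\theta}-2)K_0 .
\end{equation}
The imaginary part of the time integral contains $-\mathrm P[(E_j-\om)^{-1}+(E_j+\om)^{-1}-2E_j^{-1}]$, which gives Eq.~\eqref{one}. The linear divergences of the two levels have cancelled. For Bogoliubov phonons the integrand falls off as $q^{-4}$.

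For ${\bf k}=0$ in an ideal BEC the integral over ${\bf q}_\perp$ is elementary. With $\gIB=2\pi\aIB(1+\kappa)/\mI$,
\begin{equation}
\frac{\Delta\omega_1}{\om}=\sqrt2(1+\kappa)\,n\aIB^2a\,I(\kappa),\qquad I=\int_0^\infty\dd y\,\sqrt y\sum_j\frac{y^je^{-y}}{j!}\ln\Big|1-\frac1{(j+\kappa y)^2}\Big| .
\end{equation}
For $\kappa\to0$ the terms $j=0$ and $j=1$ grow as $\sqrt\pi\ln(1/\kappa)$ and $-\frac34\sqrt\pi\ln(1/\kappa)$, while the rest stays bounded. Thus $I>0$ for light impurities. For $\kappa\to\infty$ the term $j=0$ dominates and $I\simeq-(2\pi/3)\kappa^{-3/2}$. This agrees with the leading term of Eq.~\eqref{main} at large $w$, where $\re F\simeq(2w)^{-1/2}$.

\subsection*{Collective shift}

For $l\ne i$ the operators $\hat D_i$ and $\hat B_l$ commute, so only $\cC(\tau)-\cC(-\tau)$ appears. Their average factorizes. The two factors from the $x$ motion are
\begin{equation}
\sigma(A_{11}-A_{00})+(1-2\eta)A_{10}e^{i\om t}\qquad\text{and}\qquad(1-\eta)A_{00}+\eta A_{11}+A_{10}^*\big(\sigma e^{-i\om(t-\tau)}+\text{c.c.}\big).
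\end{equation}
The non-oscillating part of their product is $\sigma ye^{-y}[(1-2\eta)e^{i\om\tau}-(1-\eta y)]$. The in-plane factor defines $S_\mathrm{d}$ through $\sum_{l\ne i}\langle e^{i{\bf q}_\perp\cdot{\bf r}_i(\tau)}e^{-i{\bf q}_\perp\cdot{\bf r}_l(0)}\rangle=\int\dd\Omega\,S_\mathrm{d}\,e^{i\Omega\tau}$. Integration over $\tau$ gives Eq.~\eqref{two}. For an ideal gas with occupations $n_{\bf k}$,
\begin{equation}
S_\mathrm{d}=(2\pi)^2\rD\,\delta({\bf q}_\perp)\delta(\Omega)\pm\frac1{\rD}\int\frac{\dd^2k}{(2\pi)^2}\,n_{\bf k}n_{{\bf k}+{\bf q}_\perp}\,\delta\Big(\Omega-\frac{q_\perp^2+2{\bf k}\cdot{\bf q}_\perp}{2\mI}\Big).
\label{Sd}
\end{equation}
The upper sign is for bosons and the lower one for fermions. The exchange of a condensate with itself is to be omitted.

For fully condensed impurities only the first term remains. At ${\bf q}_\perp=0$ we have $e_q=\kappa\om y$ and $2\mu=\kappa\om s$, so
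\begin{equation}
\chi(q,0)=-\frac{2n}{\kappa\om}\frac1{y+s},\qquad\chi(q,\om)=-\frac{2n}{\kappa\om}\frac1{y_++y_-}\Big[\frac{y_+}{y-y_+-i0}+\frac{y_-}{y+y_-}\Big].
\end{equation}
Equation~\eqref{f} now follows from
\begin{equation}
\int\frac{\dd q_x}{2\pi}=\frac1{\sqrt2\pi a}\int_0^\infty\frac{\dd y}{\sqrt y},\qquad\int_0^\infty\frac{y^{1/2}e^{-y}}{y+u^2}\dd y=\sqrt\pi Z(u),\qquad\int_0^\infty\frac{y^{3/2}e^{-y}}{y+s}\dd y=\sqrt\pi\big(\tfrac12-sZ_0\big).
\end{equation}
In a stack of layers the emitted phonons also reach the neighbors and modify $R$. This contribution is not included in Eq.~\eqref{f}. It is proportional to $1-2\eta$ and vanishes for an equal superposition.

\subsection*{Parameters of the lithium-sodium experiment}

Reference~\cite{Rentrop} quotes about $10^6$ sodium atoms, a mean trap frequency of $2\pi\cdot150$~Hz, a sodium scattering length of $54.54$ Bohr radii and $\om=2\pi\cdot27.2$~kHz. The Thomas-Fermi approximation gives $\mu=2\pi\cdot4.3$~kHz and $\xi=0.225~\mu$m at the center. For $^7$Li we have $a=0.230~\mu$m and $\kappa=0.305$. Equation~\eqref{f} vanishes at $\eta=(Z_0+R)/(\frac12-sZ_0+2R)$. For $s=1$ one finds $Z_0=0.242$ and $R=0.058$, so $\eta=0.80$. For $s=1/2$ one finds $Z_0=0.344$ and $R=0.064$, so $\eta=0.90$.

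\end{document}
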